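# OPTIMAL BEAM DELIVERY ACROSS AN ION TRAP CHIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser beams that cross a planar ion trap must be intense at the ion and must miss the chip. For Gaussian beams these requirements limit the size of the chip, which is one of the reasons for dividing a processor into modules. We show that the Gaussian limit is not fundamental, and we determine the true paraxial limit to leading exponential order. For ion height $h$, chip length $L$ and wavelength $\lambda$, let $s=2\pi h^2/\lambda L$. The least fraction of the power that strikes the chip is $\exp[-\pi(1-\kappa^2)s+o(s)]$, where $\kappa$ is the intensity at the ion relative to its ray-optics maximum. Gaussian beams reach only $e^{-s+o(s)}$ at $\kappa=0$, and their clipping does not tend to zero when $\kappa>0$. For a 1 cm chip at 313 nm, we give a closed-form beam that clips at least 170 times less than the standard Gaussian design with no loss of intensity.

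## 1. Introduction

Proposals for large trapped ion processors combine ion transport on planar chips [1,2] with photonic links between chips [3,4]. Kim and Kim [3] analyzed the optics of such a system and identified diffraction as a limit on the size of each elementary logic unit (ELU). They optimized a Gaussian beam for a 10 mm chip with ions 50 μm above the surface, and found that just under 0.08% of the light is clipped at each edge. They concluded that a chip should not be much longer than 1 cm.

Later work has accommodated this limit by reshaping the chip and its package [5,6], or has avoided it with waveguides in the substrate [7,8]. Free-space beams remain in use for ultraviolet Raman gates, and a 2026 addressing system still chooses its vertical Gaussian waist to clear the trap edge [9]. In general optics, the best beams for passing two slits are the prolate spheroidal functions [10,11]. Airy beams [12] and focused beams have been compared for reaching a target behind an obstacle, with received power as the objective [13]. We know of no work that determines how little light must fall on the chip when the intensity at the ion is prescribed.

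In this paper we solve that problem in the paraxial model of Ref. [3]. The mathematical tools have earlier sources. Kiukas and Werner used dilation symmetry to analyze half-line measurements at two times [14]. The modes involved are those of the inverted oscillator, whose tunneling factor is classical [15], and their free propagation and logarithmic phase have been studied [16,17]. Our contribution is the optimal trade-off between intensity and clipping, its proof for arbitrary beams, and designs that attain it.

Section 2 defines the problem, reviews conventional beams and states the trade-off. Section 3 introduces the modes adapted to the chip. Section 4 proves the limit, and Section 5 constructs the beams and discusses their use. Section 6 concludes.

## 2. Optical requirements and design strategy

### 2.1 Beam model and clipping criteria

The chip lies below the plane $y=0$ for $|z|\le L/2$, and the ion is at height $h$ above its center. Only the vertical profile of the beam matters. We measure heights in units of $\ell=\sqrt{\lambda L/4\pi}$ and put $t=2z/L$. The freely propagating field obeys

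$$i\partial_t\psi=-\tfrac12\partial_y^2\psi,\qquad \int|\psi|^2dy=1. \tag{1}$$

The chip edges are at $t=\pm1$. The ion is at $t=0$, $y=a=\sqrt{2s}$, where $s=2\pi h^2/\lambda L$, and the intensity there is $I=|\psi(a,0)|^2$. Uniformly filling the cone of rays that reach the ion and clear both edges gives the reference value $I_{\rm geo}=a/\pi$.

Let $\epsilon(t)=\int_{y<0}|\psi(y,t)|^2dy$ be the power below the chip surface. Ref. [3] evaluates it at the edges. A shaped beam could clear the edges and still dip into the surface between them, so we use three measures:

$$\epsilon_{\rm edge}=\epsilon(-1)+\epsilon(1),\qquad \epsilon_{\max}=\max_{|t|\le1}\epsilon(t),\qquad \epsilon_{\rm hit}=\epsilon(-1)+\int_{-1}^{1}\max\{\epsilon'(t),0\}\,dt. \tag{2}$$

The last counts all power entering the front face or the top surface. They satisfy $\epsilon_{\rm edge}/2\le\epsilon_{\max}\le\epsilon_{\rm hit}$.

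Some restriction on the beam is necessary, since Eq. (1) allows negligible power to be focused to unlimited intensity. Let $K^2$ be the average of $\langle y^2\rangle$ over the two edges. It equals $\|y\psi\|^2+\|\partial_y\psi\|^2$ at $t=0$. Hence $K\ge1$, and in every plane

$$\|\partial_y\psi\|\le K,\qquad \sup_y|\psi|^2\le\|\psi\|\,\|\partial_y\psi\|\le K. \tag{3}$$

We exclude only beams for which $K$ is exponentially large in $s$.

### 2.2 Performance of conventional beams

The design of Ref. [3] is $\psi(y,0)=\pi^{-1/4}e^{-(y-a)^2/2}$. It has $I=\pi^{-1/2}$ and $\epsilon(t)=Q\big(a\sqrt{2/(1+t^2)}\big)$, where $Q$ is the upper tail of the standard normal distribution.

Other Gaussians help little. Let the intensity at $t=0$ have mean $a+d$ and variance $V$, and let $V_p\ge1/4V$ be the variance of the slope. The standard deviations $\Delta_\pm$ at the edges satisfy

$$(\Delta_++\Delta_-)^2=2(V+V_p)+2\sqrt{(V-V_p)^2+1}\ \ge\ 4V+1/V.$$

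The two mean heights add to $2(a+d)$, so at one edge the ratio of mean to standard deviation is at most $(a+|d|)/\sqrt{V+1/4V}$. From $I=(2\pi V)^{-1/2}e^{-d^2/2V}$ we get $|d|\le1/(I\sqrt{2\pi e})$ and $V\le1/(2\pi I^2)$. For any waist, offset, tilt and focal position, one edge therefore clips at least

$$Q\left(\frac{a+1/(I\sqrt{2\pi e})}{\max\{1,\ I\sqrt{\pi/2}\}}\right). \tag{4}$$

At fixed $I$ this is at least $e^{-s-o(s)}$. If $I=\kappa I_{\rm geo}$ with $\kappa>0$, it tends to the positive constant $Q(\sqrt{2\pi}/\kappa)$.

Next consider any beam whose intensity at both edges is symmetric about the ion height, as for centered flat-top, Hermite–Gauss and prolate beams. Let $\lambda_0(s)$ be the largest eigenvalue of the kernel $\sin[s(x-x')]/\pi(x-x')$ on $[-1,1]$. By the Landau–Pollak inequality [10], the powers inside the slits $0<y<2a$ at the two edges add to at most $1+\sqrt{\lambda_0}$. Since $1-\lambda_0\sim4\sqrt{\pi s}\,e^{-2s}$ [11],

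$$\epsilon_{\rm edge}\ge\tfrac12\big(1-\sqrt{\lambda_0(s)}\big)=e^{-2s+o(s)}. \tag{5}$$

### 2.3 The optimum trade-off

Let $s\to\infty$. Let the required intensity $I_s$ be bounded below by a positive constant, with $I_s/I_{\rm geo}\to\kappa\in[0,1)$. We prove two statements.

**(A)** *Every family of beams with $I\ge I_s$ and $\ln K=o(s)$ satisfies*

$$\epsilon_{\max}\ge e^{-\pi(1-\kappa^2)s-o(s)},\qquad \epsilon_{\rm edge}\ge e^{-2\pi(1-\kappa^2)s-o(s)}. \tag{6}$$

**(B)** *There is a family with $I\ge I_s$ and $K\le4\sqrt s$ for large $s$ that satisfies both*

$$\epsilon_{\rm hit}\le e^{-\pi(1-\kappa^2)s+o(s)},\qquad \epsilon_{\rm edge}\le e^{-2\pi(1-\kappa^2)s+o(s)}. \tag{7}$$

Table 1 compares these rates with Section 2.2.

**Table 1.** Best attainable limit of $s^{-1}\ln(1/\epsilon)$.

| Beams | Edges only | Whole chip |
|---|---|---|
| Gaussian, $\kappa=0$ | $1$ | $1$ |
| Gaussian, $\kappa>0$ | $0$ | $0$ |
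| Symmetric, including prolate | $\le2$ | $\le2$ |
| Arbitrary (this work) | $2\pi(1-\kappa^2)$ | $\pi(1-\kappa^2)$ |

In physical units, let $\mathcal I=I/\ell$ be the fraction of the power per unit height at the ion. To leading order, the smallest usable ion height is given by

$$h^2=\left(\frac{\lambda L\,\mathcal I}{4}\right)^2+\frac{\lambda L}{2\pi^2}\ln\frac1{\epsilon_{\rm hit}}. \tag{8}$$

The design of Ref. [3] needs $h^2=(\lambda L/2\pi)\ln(1/\epsilon)$. At equal height, intensity and clipping, the chip can thus be $\pi$ times longer in the limit of small clipping. Under the edge criterion of Ref. [3] the factor is $2\pi$.

## 3. Mode decomposition for a planar chip

### 3.1 Propagation as a dilation

Write the field at the entrance edge as $\psi(y,-1)=2^{-1/4}e^{-iy^2/4}u(y/\sqrt2)$, so that $\|u\|=1$. Put $t=\tanh\tau$ and $Y=y\cosh\tau$. A change of variable in the Fresnel integral gives

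$$\psi(y,t)=\sqrt{\cosh\tau}\;e^{-itY^2/2}\,\Phi(Y,\tau),\qquad \Phi(\cdot,\tau)=\mathcal F\big[e^{\tau/2}u(e^\tau q)\big], \tag{9}$$

where $\mathcal F$ is the unitary map

$$(\mathcal Fu)(Y)=\frac{2^{1/4}}{\sqrt{2\pi i}}\int e^{i(Y^2+q^2)/2-i\sqrt2\,Yq}\,u(q)\,dq. \tag{10}$$

At the exit edge, $|\psi(y,1)|^2=2^{-1/2}|\hat u(y/\sqrt2)|^2$, where $\hat u$ is the unitary Fourier transform. It follows that $K^2=\|qu\|^2+\|u'\|^2$.

Crossing the chip thus amounts to dilating $u$. We diagonalize this with the Mellin expansion

$$u(\pm q)=\frac1{\sqrt{2\pi}}\int c_\pm(\sigma)\,q^{-1/2+i\sigma}d\sigma\quad(q>0),\qquad \int\big(|c_+|^2+|c_-|^2\big)d\sigma=1. \tag{11}$$

Let $m_\sigma$ be the image under $\mathcal F$ of the function equal to $(2\pi)^{-1/2}q^{-1/2+i\sigma}$ for $q>0$ and zero otherwise. Oscillatory integrals are defined as Abel limits. Then

$$\Phi(Y,\tau)=\int f_\sigma(Y)e^{i\sigma\tau}d\sigma,\qquad f_\sigma(Y)=c_+(\sigma)m_\sigma(Y)+c_-(\sigma)m_\sigma(-Y). \tag{12}$$

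On the kernel of Eq. (10), $\partial_Y^2+Y^2$ acts as $2i(q\partial_q+\frac12)$. Integration by parts gives $f_\sigma''=(2\sigma-Y^2)f_\sigma$.

For $\sigma>0$, the rays of mode $\sigma$ are those whose heights at the two edges have product $2\sigma$. They envelop an ellipse that arches over the chip and has height $\sqrt{2\sigma}$ at the center.

### 3.2 Clipping of each mode

Define $T(\sigma)=(1+e^{2\pi\sigma})^{-1}$. We use

$$\int_0^\infty q^{-1/2+i\sigma}e^{-ipq}dq=\Gamma(\tfrac12+i\sigma)(ip)^{-1/2-i\sigma},\qquad |\Gamma(\tfrac12+i\sigma)|^2=\frac{\pi}{\cosh\pi\sigma}.$$

Parseval's identity on $p<0$ gives the exact edge losses

$$\epsilon(-1)=\int|c_-|^2d\sigma,\qquad \epsilon(1)=\int\big|\sqrt T\,c_+-i\sqrt{1-T}\,c_-\big|^2d\sigma. \tag{13}$$

For the field on the surface we use $\int_0^\infty q^{w-1}e^{iq^2/2}dq=2^{w/2-1}e^{i\pi w/4}\Gamma(w/2)$. This gives

$$|m_\sigma(0)|^2=\frac{e^{-\pi\sigma/2}}{8\pi^2}\big|\Gamma(\tfrac14+\tfrac{i\sigma}2)\big|^2,\qquad |m_\sigma'(0)|^2=\frac{e^{-\pi\sigma/2}}{2\pi^2}\big|\Gamma(\tfrac34+\tfrac{i\sigma}2)\big|^2.$$

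By the duplication formula these become

$$2\pi|m_\sigma(0)|^2=\frac{\sqrt T}{\nu},\qquad 2\pi|m'_\sigma(0)|^2=\sqrt T\,\nu,\qquad \nu(\sigma)=2\left|\frac{\Gamma(\frac34+\frac{i\sigma}2)}{\Gamma(\frac14+\frac{i\sigma}2)}\right|. \tag{14}$$

The edges see $T\approx e^{-2\pi\sigma}$, while the surface sees $\sqrt T\approx e^{-\pi\sigma}$. This is the origin of the two exponents.

The even function $\nu$ varies slowly. The product formula for $\Gamma$ gives

$$\sigma\frac{\nu'}{\nu}=\sum_{j\ge0}(-1)^j\frac{\sigma^2}{(j+\frac12)^2+\sigma^2},$$

and this alternating sum lies between zero and its first term. Hence

$$|(\ln\nu)'|\le1,\qquad \nu(0)\le\nu(\sigma)\le\nu(0)\sqrt{1+4\sigma^2}. \tag{15}$$

Now let $u$ be a Schwartz function with $c_-=0$. Conservation of power gives $d\epsilon/d\tau=-\mathrm{Im}\,(\bar\Phi\,\partial_Y\Phi)$ at $Y=0$. Also $2\epsilon_{\rm hit}=\epsilon_{\rm edge}+\int|d\epsilon/d\tau|\,d\tau$. The Cauchy–Schwarz inequality and Parseval's identity in $\tau$ yield

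$$\epsilon_{\rm edge}=\int|c_+|^2T\,d\sigma,\qquad 2\epsilon_{\rm hit}\le\epsilon_{\rm edge}+\left[\int|c_+|^2\frac{\sqrt T}{\nu}d\sigma\int|c_+|^2\sqrt T\,\nu\,d\sigma\right]^{1/2}. \tag{16}$$

## 4. Diffraction limit for arbitrary beams

To prove (A), we show that low clipping forces the power into modes of large $\sigma$, and that these modes supply only limited intensity at the ion. Below, $C$ denotes constants independent of $s$ and of the beam.

### 4.1 Power in the low modes

Let $W(\Sigma)=\int_{\sigma\le\Sigma}(|c_+|^2+|c_-|^2)d\sigma$. By Eq. (13) and the triangle inequality,

$$\|\sqrt T\,c_+\|\le\sqrt{\epsilon(1)}+\sqrt{\epsilon(-1)}\le\sqrt{2\epsilon_{\rm edge}}.$$

Since $T$ decreases,

$$W(\Sigma)\le(3+2e^{2\pi\Sigma})\,\epsilon_{\rm edge}. \tag{17}$$

The intermediate planes give a second bound. Take $\Sigma\ge1$, $\delta=\Sigma^{-1/2}$ and $0\le\sigma\le\Sigma$. On $[-\delta,0]$ we have $|f_\sigma''|\le2\delta^{-2}|f_\sigma|$. Rescaling to a unit interval and applying the Sobolev inequality gives

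$$|f_\sigma(0)|^2+\delta^2|f_\sigma'(0)|^2\le C\delta^{-1}\int_{-\delta}^0|f_\sigma|^2dY.$$

Now $f_\sigma(0)=(c_++c_-)m_\sigma(0)$ and $f'_\sigma(0)=(c_+-c_-)m'_\sigma(0)$. Equations (14) and (15) therefore imply

$$|c_+|^2+|c_-|^2=\frac{\pi}{\sqrt T}\Big(\nu|f_\sigma(0)|^2+\frac{|f'_\sigma(0)|^2}{\nu}\Big)\le C\,\Sigma^{3/2}e^{\pi\Sigma}\int_{-\delta}^0|f_\sigma|^2dY. \tag{18}$$

The interval $-\delta<Y<0$ lies below the surface and has length at most $2e^{-|\tau|}$ in $y$. By Eq. (3), it carries power at most $\min\{\epsilon_{\max},2Ke^{-|\tau|}\}$. Parseval's identity applied to Eq. (12) gives

$$2\pi\int d\sigma\int_{-\delta}^0|f_\sigma|^2dY=\int d\tau\int_{-\delta}^0|\Phi|^2dY\le2\epsilon_{\max}\Big(1+\ln\frac{2K}{\epsilon_{\max}}\Big).$$

We integrate Eq. (18) over $[0,\Sigma]$ and add $W(0)\le10\,\epsilon_{\max}$ from Eq. (17). The result is

$$W(\Sigma)\le C\,\Sigma^{3/2}e^{\pi\Sigma}\,\epsilon_{\max}\Big(1+\ln\frac{2K}{\epsilon_{\max}}\Big). \tag{19}$$

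### 4.2 Intensity available from the high modes

Fix $0<\beta'<\beta$. Suppose $\|u\|\le1$ and that $c_\pm$ vanish for $\sigma<\beta s$. We claim that for almost every $y\in(0,a]$,

$$|\mathcal Fu(y)|\le I_{\rm geo}^{1/2}\,(1-\beta')_+^{1/4}+Cs^{-1/4}, \tag{20}$$

where $x_+=\max\{x,0\}$ and $C$ depends only on $\beta$ and $\beta'$.

The $q$-dependent phase in Eq. (10) is $S(q)=q^2/2-\sqrt2\,yq$. Define

$$G(q)=-qS'(q)=\tfrac12y^2-\big(q-y/\sqrt2\big)^2.$$

The set $D=\{q:G(q)>\beta's\}$ is empty or is an interval in $q>0$, of length at most $2\sqrt{(1-\beta')_+s}$. The kernel of $\mathcal F$ has squared modulus $1/(\sqrt2\,\pi)$. By Cauchy–Schwarz, the integral over $D$ is bounded by the first term of Eq. (20).

By Eq. (11), the remaining integral is at most $C\sum_\pm\big(\int_{\beta s}^\infty|R_\pm|^2d\sigma\big)^{1/2}$, where

$$R_\pm(\sigma)=\int_{\pm q>0,\ q\notin D}|q|^{-1/2}e^{i[S(q)+\sigma\ln|q|]}dq.$$

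The phase has derivative $(\sigma-G)/q$. Outside $D$ and for $\sigma\ge\beta s$, we have $\sigma-G\ge(1-\beta'/\beta)\sigma$. We also have $G\le2s-q^2/2$. Together these give $\sigma-G\ge(\sigma+q^2)/C$, so

$$\frac{|q|^{1/2}}{\sigma-G(q)}\le C\sigma^{-3/4}.$$

The square of the left side is rational of fixed degree on each half-line, so it has a bounded number of monotone pieces. One integration by parts then gives $|R_\pm|\le C\sigma^{-3/4}$. This holds uniformly when the $q$ integral is truncated near zero and infinity, so the truncation can be removed by mean-square convergence. Since $\int_{\beta s}^\infty\sigma^{-3/2}d\sigma=2(\beta s)^{-1/2}$, Eq. (20) follows.

### 4.3 Completion of the bound

Suppose (A) fails. Then for some $\gamma>1-\kappa^2$ and a sequence $s\to\infty$, either $\epsilon_{\max}\le e^{-\pi\gamma s}$ or $\epsilon_{\rm edge}\le e^{-2\pi\gamma s}$. Choose $1-\kappa^2<\beta'<\beta<\gamma$. Because $\ln K=o(s)$, Eq. (19) or Eq. (17) shows that $W(\beta s)$ is exponentially small in $s$.

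Let $\rho=1/(sK^2)$. By Eq. (3), $\psi(y,0)$ differs from $\psi(a,0)$ by at most $K\sqrt\rho=s^{-1/2}$ on $[a-\rho,a]$. Split the beam at $\sigma=\beta s$ and take root-mean-square values over this interval. Equation (20) bounds the high modes, and

$$\sqrt I\le I_{\rm geo}^{1/2}(1-\beta')_+^{1/4}+Cs^{-1/4}+\sqrt{W(\beta s)/\rho}+s^{-1/2}.$$

The last three terms tend to zero. If $\kappa>0$, then $\limsup I/I_{\rm geo}\le(1-\beta')_+^{1/2}<\kappa$. If $\kappa=0$, then $\beta'>1$ and $I\to0$. Both contradict $I\ge I_s$, which proves (A).

## 5. Optical design for beam configuration

### 5.1 Beams that attain the limit

We start from a beam focused on the ion and remove its low modes. Fix $\kappa<\kappa_1<\kappa_2<1$. Choose a smooth $g\ge0$ supported in $(-\kappa_1,\kappa_1)$ with $\|g\|=1$ and $(\int g)^2>2\kappa$. This is possible because the supremum of $(\int g)^2$ is $2\kappa_1$. Set

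$$u_0(q)=s^{-1/4}\,g\big(q/\sqrt s-1\big)\,e^{-i(q^2/2-2\sqrt s\,q)}. \tag{21}$$

By Eq. (10), the intensity of this beam at $t=0$ peaks at the ion, with value $\frac12(\int g)^2I_{\rm geo}$. Its width parameter satisfies $K_0^2\le4s+O(1/s)$.

Let $c_0(\sigma)$ be the Mellin coefficient of $u_0$, and put $\Sigma=(1-\kappa_2^2)s$. On the support of $u_0$, the function $G$ with $y=a$ is at least $(1-\kappa_1^2)s$. The integration by parts of Section 4.2 gives

$$|c_0(\sigma)|\le\frac{C}{(1-\kappa_1^2)s-\sigma}\qquad(\sigma\le\Sigma+\sqrt s)$$

for large $s$. These modes therefore carry power $O(1/s)$.

Define $u$ by

$$c_-=0,\qquad c_+=\chi c_0,\qquad \chi(\sigma)=\frac1{\sqrt{2\pi}}\int_\Sigma^\infty e^{-(\sigma-x)^2/2}dx. \tag{22}$$

Since $1-\chi\le e^{-s/2}$ above $\Sigma+\sqrt s$, we have $\|u-u_0\|=O(s^{-1/2})$. Normalizing $u$ thus costs only a factor $1+o(1)$.

The filter is entire, with $|\chi(\sigma+i\eta)|\le e^{\eta^2/2}$. So $c_+$ decays rapidly along every horizontal line, and $u$ is a Schwartz function. The Mellin coefficients of $qu$ and $u'$ are $c_+(\sigma+i)$ and $(\frac12+i\sigma)c_+(\sigma-i)$. Hence $K\le e^{1/2}K_0(1+o(1))\le4\sqrt s$.

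Applying the second inequality of Eq. (3) to the difference of the two beams gives

$$\sup_y|\mathcal F(u-u_0)|^2\le\|u-u_0\|\,(K+K_0)=O(1).$$

This is negligible beside the peak intensity, which is of order $\sqrt s$. The ion therefore still receives the peak intensity to leading order, and $I\ge I_s$ for large $s$.

Finally, $\chi\le1$ on the real line and $\chi(\sigma)\le e^{-(\Sigma-\sigma)^2/2}$ for $\sigma\le\Sigma$. Equations (15) and (16) give

$$\epsilon_{\rm edge}\le Ce^{-2\pi\Sigma},\qquad \epsilon_{\rm hit}\le C\sqrt s\,e^{-\pi\Sigma}.$$

Letting $\kappa_2$ decrease to $\kappa$ sufficiently slowly as $s\to\infty$ proves (B).

### 5.2 A closed-form design for a 1 cm chip

A simpler beam shows that the gain is already large at realistic dimensions. Let $r$ be the height in units of $h$. At the entrance edge take

$$\psi\propto r^{-1/2}\exp\!\big[-v\ln^2r+is\big(\ln r-\tfrac12r^2\big)\big]\qquad(r>0), \tag{23}$$

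and zero for $r\le0$. This is a log-normal amplitude combined with a logarithmic phase plate and a cylindrical lens of focal length $L$.

Here $c_-=0$, and $|c_+|^2$ is the normal density with mean $s$ and variance $v$. In Eq. (16) we use $T\le e^{-2\pi\sigma}$. The two integrals in brackets are then at most $e^{-\pi s+\pi^2v/2}\,\mathbb E[\nu(X)^{\mp1}]$, where $X$ is normal with variance $v$. If $X'$ is an independent copy, Eq. (15) gives

$$\mathbb E[\nu(X)]\,\mathbb E[\nu(X)^{-1}]=\mathbb E\cosh\ln\frac{\nu(X)}{\nu(X')}\le\mathbb E\cosh(X-X')=e^v.$$

For all $s,v>0$, therefore,

$$\epsilon_{\rm edge}\le e^{-2\pi s+2\pi^2v},\qquad \epsilon_{\rm hit}\le\tfrac12e^{-2\pi s+2\pi^2v}+\tfrac12e^{-\pi s+(\pi^2+1)v/2}. \tag{24}$$

The substitution $q=\sqrt s\,e^x$ in Eq. (10) gives the intensity at the ion:

$$I=\sqrt{\frac{vs}{\pi^3}}\,|J|^2,\qquad J=\int F(x)\,dx,\qquad F(x)=\exp\!\Big[\frac x2-vx^2+is\Big(x+\frac{e^{2x}}2-2e^x+\frac32\Big)\Big]. \tag{25}$$

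We take $h=50$ μm and $\lambda=313$ nm as in Ref. [3], with $s=5$ (that is, $L=10.04$ mm) and $v=7/8$.

The integral can be bounded by hand using the trapezoidal rule on a shifted line [18]. For $0\le\eta\le1$,

$$|F(\xi+i\eta)|\le\exp[\xi/2-v\xi^2+v\eta^2+s(\tan\eta-\eta)].$$

The integral of $|F|$ is thus at most $2.04$ along $\eta=0$ and $80$ along $\eta=1$. Apply Poisson summation along $\eta=0.4$ with step $1/3$, and shift each nonzero harmonic to the boundary on which it decays. This gives

$$\Big|J-\frac13\sum_nF(n/3+0.4i)\Big|\le\frac{2.04}{e^{2.4\pi}-1}+\frac{80}{e^{3.6\pi}-1}<0.0021.$$

Table 2 lists the significant terms. The moduli of the others add to less than $0.001$.

**Table 2.** Values of $F(n/3+0.4i)$.

| $n$ | $\ln\lvert F\rvert$ | $\arg F$ | $\mathrm{Re}\,F$ |
|---|---|---|---|
| −6 | −5.866 | −2.115 | −0.0015 |
| −5 | −4.452 | −1.144 | 0.0048 |
| −4 | −3.180 | −0.340 | 0.0392 |
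| −3 | −2.045 | 0.247 | 0.1254 |
| −2 | −1.056 | 0.564 | 0.2942 |
| −1 | −0.254 | 0.561 | 0.6565 |
| 0 | 0.241 | 0.231 | 1.2384 |
| 1 | 0.151 | −0.329 | 1.1010 |
| 2 | −1.134 | −0.765 | 0.2319 |
| 3 | −4.901 | −0.167 | 0.0073 |

The last column adds to $3.6972$. Allowing for rounding and the two errors above, $|J|>1.229$. Hence $I>0.567$, which exceeds the Gaussian value $\pi^{-1/2}=0.564$.

Table 3 collects the results of Eqs. (4), (5) and (24), using $\lambda_0(5)=0.99935$ [11]. Relative to Ref. [3], the total power striking the chip falls by a factor of at least 170. The edge clipping falls by more than 2000, and is over 200 times below what any symmetric beam, or any Gaussian of equal intensity, can achieve.

**Table 3.** Performance at $s=5$.

| Beam | $I$ | $\epsilon_{\rm edge}$ | $\epsilon_{\rm hit}$ |
|---|---|---|---|
| Gaussian of Ref. [3] | $0.564$ | $1.57\times10^{-3}$ | $1.56\times10^{-3}$ |
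| Any Gaussian | $\ge0.564$ | $>1.6\times10^{-4}$ | $>1.6\times10^{-4}$ |
| Any symmetric beam | any | $>1.6\times10^{-4}$ | $>8\times10^{-5}$ |
| Eq. (23) | $>0.567$ | $<7.3\times10^{-7}$ | $<9.12\times10^{-6}$ |

### 5.3 System design considerations

Equation (2) follows Ref. [3] in using the free field. For the present beams this choice can be checked against a reflecting chip. Their entrance field vanishes for $y<0$, so the exact paraxial field over a perfect reflector is $\psi(y,t)\mp\psi(-y,t)$, with the sign set by the boundary condition. The reflected term carries power exactly $\epsilon(t)\le\epsilon_{\rm hit}$.

The counter-propagating Raman beam can be the phase conjugate of the first, which has the same intensity and clipping. The recycling scheme of Ref. [3] then applies with one change. Its relay inverts the image, so an additional vertical inversion is needed to keep an asymmetric beam upright.

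Several practical limitations remain.

- The factors $\pi$ and $2\pi$ in chip length are asymptotic. In the example, a centered Gaussian reaches the same $\epsilon_{\rm hit}$ on a chip about half as long.
- Equation (23) puts the ion on the flank of the main lobe, where the intensity is first-order sensitive to vertical pointing. The beams of Section 5.1 place it asymptotically at the peak, but we have not optimized them at $s=5$.
- The beam needs more room above the chip. In the example its rms height at the entrance is $1.33h$, and about $10^{-8}$ of its power enters above 1 mm.
- Aberrations, scattering in the beam-shaping optics and nonparaxial corrections are outside the model, and may set a floor above the values in Table 3.

## 6. Conclusions

We have determined, to leading exponential order, the least light that a paraxial beam must deposit on a planar trap in order to deliver a given intensity to the ion. The optimum improves the clipping exponent of the Gaussian design by a factor of $\pi$ over the whole chip and $2\pi$ at its edges, and it also exceeds the prolate limit for symmetric beams. It keeps the clipping exponentially small at any fixed fraction of the ray-optics intensity below one, which no Gaussian can do. Equation (8) replaces the Gaussian estimate as the diffraction limit on the size of an ELU addressed by free-space beams.
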